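\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\bf V}}
\newcommand{\ok}{{\bf k}}
\newcommand{\h}{{\bf h}}
\newcommand{\ap}{{\bf a}^{+}}
\newcommand{\am}{{\bf a}^{-}}
\newcommand{\cR}{\check R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ins}{I_{\rm ns}}

\begin{document}

\title[Matrix product solutions for arbitrary Satake diagrams]
{Matrix product solutions to the reflection equation\\ for arbitrary Satake diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba and Pasquier found $q$-boson matrix product solutions to the reflection equation for the antisymmetric tensor representations of $U_p(A^{(1)}_{n-1})$ and the spin representations of $U_p(B^{(1)}_n)$, $U_p(D^{(1)}_n)$ and $U_p(D^{(2)}_{n+1})$. Their $K$ matrices belong to the split Satake diagram. We give explicit $K$ matrices for every generalized Satake diagram compatible with these representations, with all its boundary parameters. Apart from three elementary cases, each is a matrix product of one $2\times2$ matrix with base $q$, $q^2$ or $q^4$, closed by a trace or by boundary vectors from a one-parameter family. In type $A$, these solutions and their triangular limits exhaust the invertible solutions that preserve or dualize the fundamental representations.
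\end{abstract}

\maketitle

\section{Introduction}

The reflection equation \cite{Sk} is the boundary companion of the Yang-Baxter equation. We use its braid form
\begin{equation}\label{RE}
\cR(x/y)K_2(x)\cR(xy)K_2(y)=K_2(y)\cR(xy)K_2(x)\cR(x/y),
\end{equation}
where $K_2=1\otimes K$ acts on $\V\otimes\V$ with $\V=(\C^2)^{\otimes n}$. Here $\cR$ is the quantum $R$ matrix for the antisymmetric tensor representations of $U_p(A^{(1)}_{n-1})$, or for the spin representations of $U_p(B^{(1)}_n)$, $U_p(D^{(1)}_n)$, $U_p(D^{(2)}_{n+1})$. These $R$ matrices descend from the tetrahedron equation and are matrix products over a $q$-boson Fock space \cite{BS,KS}.

Kuniba and Pasquier \cite{KP1} derived $K$ matrices of the same nature from a quantized reflection equation:
\begin{equation}\label{KP}
\Tr(z^{\h}G_1\cdots G_n),\qquad
\langle\eta_k|z^{\h}G_1\cdots G_n|\eta_{k'}\rangle\quad(k,k'=1,2).
\end{equation}
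Each $G_j$ is a $q$-boson valued $2\times2$ matrix acting on the $j$th site. The second family rested on a conjecture about the boundary vectors $\eta_k$. Its reflection equation was then proved in \cite{KOY2}, and the conjecture itself in \cite{KP2}. An analogue for symmetric tensors is given in \cite{KOY1}.

By \cite{KOY2}, the matrices (\ref{KP}) intertwine Onsager coideals. Hence they belong to just one of the generalized Satake diagrams $(X,\tau)$ that label quantum symmetric pairs \cite{Le,Ko,RV1}, namely $(\emptyset,{\rm id})$. Each algebra has on the order of $n^2$ other diagrams. For untwisted algebras, the existence of $K$ matrices for all diagrams is proved in \cite{AV}. Explicit forms are known for the vector representations \cite{RV1,RV2} and for symmetric tensors of type AII \cite{KO}, and \cite{KOW} treats fusion and some crystal limits. To our knowledge no general formula on $\V$ has been given beyond the split diagram.

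Here we extend (\ref{KP}) to all the diagrams.\footnote{For $D^{(1)}_4$ we leave out those $\tau$ that exchange a spin representation with the vector representation, since they do not preserve $\V$.} A diagram groups the $n$ sites into $m$ \emph{cells} and at most two \emph{tails}, and the answer is
\[
\Tr(z^{\h}G_1\cdots G_m)\qquad\text{or}\qquad
\langle\eta_L|z^{\h}G_1\cdots G_m|\eta_R\rangle .
\]
The matrix $G$ is that of \cite{KP1} with $q$ replaced by $q$, $q^2$ or $q^4$, and it acts on a two dimensional subspace of each cell. The vectors $\eta_L,\eta_R$ carry the free boundary parameters, and particles in a tail shift these parameters. Three degenerate situations have simpler formulas. This is Theorem \ref{th:main}. Theorem \ref{th:A} is a converse in type $A$. For the spin representations we do not classify the solutions that come from no Satake diagram.

The proof linearizes (\ref{RE}) by a coideal subalgebra, as in \cite{DM}, and checks the linear equations locally, as in \cite{KOY2}. The scaling argument for uniqueness is modeled on \cite{AV}. The choice of cells was suggested by quantum skew Howe duality (cf.\ \cite{ST}).

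Section \ref{sec:G} contains the local identities for $G$ and the boundary vectors. Section \ref{sec:U} recalls the $R$ matrices and the coideal subalgebras. Section \ref{sec:cell} decomposes the diagrams into cells. The main theorem is in Section \ref{sec:RE}, the converse in Section \ref{sec:A}, and a summary in Section \ref{sec:end}. Appendix \ref{app:E} computes the root vectors we need, and Appendix \ref{app:ex} gives examples.

Throughout, $q\in\C^\times$ is not a root of unity, and
\[
t=p^2=-q^{-2},\qquad \mu(\gamma)=\gamma^{-1}-\gamma,\qquad
\theta(\text{true})=1,\quad\theta(\text{false})=0 .
\]
Fractional powers of a spectral parameter refer to a fixed logarithm.

\section{$q$-boson valued $G$ matrix and boundary vectors}\label{sec:G}

\subsection{The matrix $G$}
Let $Q\in\{q,q^2,q^4\}$ and $\zeta^2=-Q$. On the Fock space with basis $|r\rangle$ $(r\ge0)$ put
\[
\ap|r\rangle=|r+1\rangle,\quad \am|r\rangle=(1-Q^{2r})|r-1\rangle,\quad
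\h|r\rangle=r|r\rangle,\quad \ok=\zeta Q^{\h}.
\]
Then
\begin{equation}\label{boson}
\ok\,{\bf a}^\pm=Q^{\pm1}{\bf a}^\pm\ok,\qquad {\bf a}^\pm{\bf a}^\mp=1+Q^{\mp1}\ok^2 .
\end{equation}
The pairing is $\langle r|r'\rangle=\delta_{rr'}\prod_{j=1}^r(1-Q^{2j})$. The transposition $|r\rangle\mapsto\langle r|$ exchanges $\ap$ and $\am$ and fixes $\ok$. We allow infinite sums of base vectors. Traces and matrix elements containing $z^{\h}$ are formal power series in $z$.

A \emph{cell} is a vector space with two \emph{active} base vectors $u_0,u_1$ and possibly some further \emph{frozen} ones. Let $G$ be $1$ on the frozen vectors, and
\[
Gu_a=\sum_bu_b\,G_{ba},\qquad
\begin{pmatrix}G_{00}&G_{01}\\G_{10}&G_{11}\end{pmatrix}
=\begin{pmatrix}\ap&\ok\\ \ok&\am\end{pmatrix}.
\]
For $Q=q$ this is the local $K$ of \cite{KP1} up to conjugation by ${\rm diag}(1,\pm\sqrt{-1})$. Put $Hu_a=(\frac12-a)u_a$, and $H=0$ on frozen vectors. Then
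\begin{equation}\label{wt}
z^{\h}G=z^HGz^Hz^{\h}.
\end{equation}
With $\xi_{01}=-Q$, $\xi_{10}=1$ and $\xi_{00}=\xi_{11}=0$, the relations (\ref{boson}) say that
\begin{equation}\label{det}
\sum_{a,c}\xi_{ac}G_{ba}G_{dc}=\sum_{a,c}\xi_{ac}G_{ab}G_{cd}=\xi_{bd}.
\end{equation}

Given frozen vectors $v\ne w$, define a \emph{right doublet} $(x_0,x_1)$ and a \emph{left doublet} $(y_0,y_1)$ by
\[
x_av=u_a,\quad x_au_c=-Q^{-1}\xi_{ca}w,\qquad\quad
y_au_c=\delta_{ac}v,\quad y_aw=\sum_c\xi_{ac}u_c .
\]
They vanish on the other base vectors. We write $x(\gamma)=x_1+\gamma x_0$. Let $G_j$ be $G$ on the $j$th cell; all the $G_j$ share one Fock space.

\begin{lemma}\label{le:bulk}
The product $G_1G_2$ commutes with the rank one matrix $\xi\xi^T$, where $\xi=\sum\xi_{ac}u_a\otimes u_c$. It also commutes with $x_0\otimes y_0+x_1\otimes y_1$ for any right doublet $x$ and left doublet $y$.
\end{lemma}

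\begin{proof}
The first claim follows from (\ref{det}). For the second we have
\begin{equation}\label{doub}
G\,x_a=\sum_bx_b\,G\,G_{ba},\qquad \sum_aG_{ba}\,G\,y_a=y_b\,G .
\end{equation}
Indeed, the left identity is the definition of $G$ when applied to $v$, and is (\ref{det}) when applied to $u_c$. The right one is the definition of $G$ on $u_c$, and is (\ref{det}) on $w$. Use the left identity on cell 1 and then the right one on cell 2.
\end{proof}

\subsection{Boundary vectors}
For $\gamma\in\C^\times$ there is a unique vector $|\eta(\gamma)\rangle=|0\rangle+\cdots$ with
\begin{equation}\label{eta}
(\ap+\mu(\gamma)\ok-\am)|\eta(\gamma)\rangle=0 .
\end{equation}
Its coefficients are determined by $(1-Q^{2r+2})\eta_{r+1}=\mu(\gamma)\zeta Q^r\eta_r+\eta_{r-1}$. The two vectors of \cite{KP1} are the cases $\gamma=\zeta$ and $\gamma=1$. Similar conditions occur for Koornwinder's twisted primitive elements \cite{Koo}.

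Let $T$ be a further space, on which $G$ acts trivially, and let $Y,Y^\pm$ denote arbitrary operators on $T$. A \emph{right end} is a set of operators on $(\text{cell})\otimes T$ of one of the following types. Each type comes with a vector $|\eta\rangle$.
\begin{itemize}
\item[(I)] Operators $D\otimes Y$, where $D$ preserves the active and frozen subspaces and has active block $\left(\begin{smallmatrix}a&1\\1&a+\mu(\gamma)\end{smallmatrix}\right)$. Here $|\eta\rangle=|\eta(\gamma)\rangle$.
\item[(II)] Operators $x(\zeta)\otimes Y$ for any right doublets $x$. Here $|\eta\rangle=|\eta(\zeta)\rangle$.
\item[(III)] The space is graded by a \emph{label} $N\in\Z_{\ge0}$, which $G$ preserves. There are two operators, which change the label as follows and act by
\[
x(\gamma Q^{-N})\otimes Y^-\quad(N+1\to N),\qquad
x'(-\gamma^{-1}Q^{N+1})\otimes Y^+\quad(N\to N+1),
\]
where $x,x'$ are right doublets. On the subspace with label $N$ we take $|\eta\rangle=|\eta^{(N)}\rangle$, where
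\[
|\eta^{(0)}\rangle=|\eta(\gamma)\rangle,\qquad
|\eta^{(N+1)}\rangle=(\am+\gamma Q^{-N}\ok)|\eta^{(N)}\rangle .
\]
\end{itemize}
Let $\Phi$ be an involutive permutation of the base vectors of the cell that exchanges $u_0$ and $u_1$. A \emph{left end} is the $\Phi$-conjugate of a right end, and its vector $\langle\eta|$ is the transpose of $|\eta\rangle$.

\begin{lemma}\label{le:end}
The operators of a right end commute with $G|\eta\rangle$, and those of a left end commute with $\langle\eta|G$. Moreover $|\eta^{(N)}\rangle$ is a nonzero multiple of $|\eta(\gamma Q^{-N})\rangle$.
\end{lemma}

\begin{proof}
In type I the nonzero entries of $GD-DG$ are $\pm(\ap+\mu(\gamma)\ok-\am)$, so (\ref{eta}) applies. For the other types put
\[
|\eta'\rangle=(\am+\gamma\ok)|\eta(\gamma)\rangle=(\ap+\gamma^{-1}\ok)|\eta(\gamma)\rangle .
\]
These two expressions and (\ref{boson}) give
\[
(\ap-\gamma Q^{-1}\ok)|\eta'\rangle=|\eta(\gamma)\rangle=(\am-Q\gamma^{-1}\ok)|\eta'\rangle .
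\]
Comparing the outer members with (\ref{eta}), we get $|\eta'\rangle=\zeta\gamma^{-1}|\eta(\gamma/Q)\rangle$. By (\ref{doub}), the last two displays also yield
\[
G\,x(\gamma)|\eta(\gamma)\rangle=x(\gamma)\,G|\eta'\rangle,\qquad
G\,x(-Q/\gamma)|\eta'\rangle=x(-Q/\gamma)\,G|\eta(\gamma)\rangle .
\]
Replacing $\gamma$ by $\gamma Q^{-N}$ proves type III. For $\gamma=\zeta$ we have $\mu(\zeta/Q)=\mu(\zeta)$, so $|\eta'\rangle=|\eta(\zeta)\rangle$. This proves type II. Finally, transposition in the Fock space turns $G$ into $\Phi G\Phi$, which gives the claim for left ends.
\end{proof}

\section{Brief summary on $R$ matrices and coideal subalgebras}\label{sec:U}

\subsection{Representations and $R$ matrices}
Let $U=U_p(\mathfrak g)$, where $\mathfrak g$ is one of
\[
A^{(1)}_{n-1}\ (n\ge3),\quad D^{(2)}_{n+1}\ (n\ge2),\quad
B^{(1)}_n,\ \tilde B^{(1)}_n\ (n\ge3),\quad D^{(1)}_n\ (n\ge4).
\]
As in \cite{KP1}, $\tilde B^{(1)}_n$ is $B^{(1)}_n$ numbered backwards. The generators $e_i,f_i,k_i^{\pm1}$ $(i\in I)$ have coproduct
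\[
\Delta e_i=1\otimes e_i+e_i\otimes k_i,\qquad
\Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,\qquad\Delta k_i=k_i\otimes k_i .
\]
We put $p_i=t$ for long nodes and $p_i=p$ for short nodes.

On the $j$th site of $\V$ let $\sigma_j^+:|0\rangle\mapsto|1\rangle$ and $\sigma_j^-:|1\rangle\mapsto|0\rangle$ be the matrix units. Put $\nu_j=\sigma^+_j\sigma^-_j$ and $\sigma^x_j=\sigma^+_j+\sigma^-_j$. For $0<j<n$, and for all $j\in\Z_n$ in type $A$, set
\[
\bar e_j=\sigma_j^-\sigma_{j+1}^+,\qquad k_j=t^{\nu_{j+1}-\nu_j}.
\]
Thus node $j$ lies between the sites $j$ and $j+1$. Outside type $A$, each extremity of the Dynkin diagram is a short node or a \emph{fork} $\{0,1\}$, $\{n-1,n\}$. Correspondingly,
\begin{align*}
(\bar e_0,k_0)&=(\sigma_1^+,\,p^{2\nu_1-1})\quad\text{or}\quad(\sigma_1^+\sigma_2^+,\,t^{\nu_1+\nu_2-1}),\\
(\bar e_n,k_n)&=(\sigma_n^-,\,p^{1-2\nu_n})\quad\text{or}\quad(\sigma_{n-1}^-\sigma_n^-,\,t^{1-\nu_{n-1}-\nu_n}).
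\end{align*}
Let $\bar f_i=\bar e_i^{\,T}$. A \emph{gradation} is a family of rational numbers $d_i\ge0$, not all zero. It defines a representation by $\pi_z(e_i)=z^{d_i}\bar e_i$ and $\pi_z(f_i)=z^{-d_i}\bar f_i$.

The irreducible components of $\V$ are the spaces $\V_l$ with $l=\sum\nu_j$ in type $A$, and the two parity subspaces for $D^{(1)}_n$. In the other cases $\V$ is irreducible. The diagram symmetries we use are realized by permutations of base vectors. They are the cyclic shift of sites in type $A$, the fork exchanges $\sigma_1^x,\sigma_n^x$, and the \emph{mirror} $\nu_j\mapsto1-\nu_{n+1-j}$, which sends node $i$ to $n-i$.

For components $M,N$, the module $M_x\otimes N_y$ is irreducible for generic $x/y$ \cite{Ka}. Let $\cR_{M,N}(x/y):M_x\otimes N_y\to N_y\otimes M_x$ be the intertwiner that acts as the flip on the tensor product of the highest weight vectors for the nodes $i\neq0$. We set $\cR=\bigoplus\cR_{M,N}$. Up to normalization, gradation and a constant diagonal gauge, this is the braid form of $S^{\rm tr}$ or $S^{s,s'}$ in \cite[App.\,B]{KP1}.

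Two gradations are related by $\pi_z=z^{\ell}\pi'_{z^r}z^{-\ell}$, with $r>0$ and $\ell$ linear in the $\nu_j$. The substitution $K(z)=z^{-\ell}K'(z^r)z^{-\ell}$ transports both (\ref{RE}) and the relation (\ref{int}) below. So we may choose the gradation freely.

\subsection{Coideal subalgebras}
A \emph{generalized Satake diagram} \cite{RV1,AV} consists of a proper subset $X\subset I$ of \emph{black} nodes and a diagram automorphism $\tau$ with $\tau^2={\rm id}$. One requires that $\tau$ preserves $X$ and acts there as the opposition involution. One also requires that for no white node $i=\tau(i)$ the component of $X\cup\{i\}$ containing $i$ is of type $A_2$. For $D^{(1)}_4$ we assume that $\tau$ maps forks to forks.

Let $U_X$ be generated by $e_j,f_j,k_j^{\pm1}$ $(j\in X)$. We use the adjoint action
\begin{equation}\label{ad}
\ad(e_j)u=e_ju-k_juk_j^{-1}e_j,\quad \ad(f_j)u=[f_j,u]k_j,\quad\ad(k_j)u=k_juk_j^{-1}.
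\end{equation}
For white $i$, let $E_i$ be a highest weight vector of the irreducible $U_X$-module $\ad(U_X)e_{\tau(i)}$. If $i$ has no black neighbor we take $E_i=e_{\tau(i)}$. Put
\[
b_i=f_i+c_iE_ik_i^{-1}+s_ik_i^{-1}\qquad(c_i\in\C^\times,\ s_i\in\C).
\]
Let $\mathcal B$ be generated by $U_X$ and the $b_i$, $k_ik_{\tau(i)}^{-1}$ with $i$ white. Since $\Delta E_i\in1\otimes E_i+U\otimes U_Xk_{\tau(i)}$, we have $\Delta\mathcal B\subset U\otimes\mathcal B$. See \cite[Sec.\,4, 5]{Ko}, where the opposite coproduct is used.

Let $\Ins$ be the set of $\tau$-fixed white nodes without black neighbors. A long node $i\in\Ins$ is \emph{special} if $c_i+(1-t^{-1})^2s_i^2=0$. We call the parameters \emph{admissible} if
\begin{itemize}
\item[(a)] $c_i=c_{\tau(i)}$ whenever $i$ is adjacent neither to $X$ nor to $\tau(i)$;
\item[(b)] $s_j\ne0$ only if $j\in\Ins$ and all long neighbors of $j$ in $\Ins$ are special.
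\end{itemize}
This includes the whole parameter set of \cite{Ko}, where $s_j\neq0$ requires that $j$ has no such neighbor. It also includes the Onsager type values of \cite{BB}, to which (\ref{KP}) belongs. See \cite{Sc} for the related classification of characters.

Consider the \emph{rescaling} $e_i\mapsto\lambda_ie_i$, $f_i\mapsto\lambda_i^{-1}f_i$ of the white nodes. It replaces $(c_i,s_i)$ by $(\lambda_i\lambda_{\tau(i)}c_i,\lambda_is_i)$. On $\pi_z$ it amounts to a constant diagonal conjugation and a constant factor in $z$, and these leave $\cR$ unchanged. We may therefore prescribe $c_i$, or $c_ic_{\tau(i)}$, once on each $\tau$-orbit, and choose the sign of each $s_i$.

\section{Cell decomposition of Satake diagrams}\label{sec:cell}

\subsection{Cells and tails}
There are three cases. Each assigns a number $\beta\in\{1,2,4\}$ to the cells, and we take $Q=q^\beta$, with one exception in Section \ref{ss:ends}.

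\smallskip
(P) \emph{$\tau$ is the identity, or only exchanges nodes within forks.} If a fork has exactly one black node, we arrange that it is $1$ or $n-1$. The left tail consists of the sites $1,\dots,l$, where $l$ is defined as follows. If node $0$ is short and black, or the left fork is black, then $l$ is the smallest white node. If $\tau$ exchanges the white nodes $0,1$, then $l=1$, and we speak of a \emph{white tail}. Otherwise $l=0$. The right tail is defined by the mirror, and type $A$ has no tails.

A black component outside the tails is of type $A$ and is fixed pointwise by $\tau$. Hence it is a single node, and it pairs its two sites. If a paired and an unpaired site outside the tails were adjacent, the node between them would violate the $A_2$ condition. So either no such site is paired, and each is a cell $(\beta=1)$, or all are paired, and each pair is a cell $(\beta=4)$.

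\smallskip
(F) \emph{$\tau$ reverses the chain or the circle.} Outside type $A$ we may assume that $\tau(i)=n-i$ and that $0,n$ are white. The middle of the chain is called the right \emph{fold}. In type $A$ the axis of $\tau$ meets the circle in a left and a right fold.

Each black component is $\tau$-stable, so it is a segment centered at a fold. The tail at a fold consists of the sites adjacent to the nodes of this segment. If there is no segment, the tail is one site or empty, according as the fold is a site or a white node. The remaining sites are exchanged in pairs, and each pair is a cell $(\beta=2)$. We number the cells toward the right fold. The operators on the site beyond that fold are marked by a bar.

\smallskip
(H) \emph{Type $A$, $n=2m$ and $\tau(i)=i+m$.} No black component can be $\tau$-stable, so $X=\emptyset$. The cells are the pairs $(j,j+m)$, and $\beta=2$. Here we put $\bar\sigma_j^\pm=\sigma^\mp_{j+m}$ and $\bar\nu_j=1-\nu_{j+m}$.

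\smallskip
Let $m$ be the number of cells. If $m=0$, the white nodes form one $\tau$-orbit. We assume $m\ge1$ for the rest of this section. Type $A$ in the cases (P), (H) is called \emph{closed}, because cell $m$ is followed by cell $1$.

Below $b_i$ stands for $\pi_1(b_i)$ after a rescaling. The $E_i$ are taken from Appendix \ref{app:E}.

\subsection{Nodes between two cells}\label{ss:inner}

For $\beta=1$ take $u_a=|a\rangle$ and $\Phi=\sigma^x$. With $c_i=t^{-1}$ we have
\[
b_i=A(s_i),\qquad A(s)=\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^++s\,t^{\nu}\otimes t^{-\nu}.
\]
For a special node we choose $s_i=(q+q^{-1})^{-1}$. Then $b_i=s_i-q^{-1}\xi\xi^T$.

For $\beta=4$, number the sites of a cell by $1,2$. Take $u_0=|00\rangle$, $u_1=|11\rangle$, and let $\Phi$ be the mirror of the cell. The operators
\[
x_0=\sigma_1^-(-q^{-4})^{\nu_2},\quad x_1=\sigma_2^+,\qquad
y_0=(-q^4)^{\nu_1}\sigma_2^+,\quad y_1=\sigma_1^-
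\]
are doublets for $Q=q^4$. Since $\bar f_i=x_1\otimes y_1$ and $E_ik_i^{-1}\propto x_0\otimes y_0$, we get
\begin{equation}\label{bxy}
b_i=x_1\otimes y_1+x_0\otimes y_0 .
\end{equation}

For $\beta=2$, write the base vectors as $|\nu\bar\nu\rangle$. Take $u_0=|01\rangle$, $u_1=|10\rangle$ and $\Phi=\sigma^x\bar\sigma^x$. The operators
\[
x_0=t^{\nu}\bar\sigma^+,\quad x_1=\sigma^+,\qquad y_0=t^{-\nu}\bar\sigma^-,\quad y_1=\sigma^-
\]
are doublets for $Q=q^2$. Let $J$ exchange $|00\rangle$ and $|11\rangle$ and fix $u_0,u_1$. It conjugates doublets into doublets. Two nodes $i,\tau(i)$ lie between neighboring cells. For $c_i=c_{\tau(i)}=1$, one generator is (\ref{bxy}) and the other is its conjugate by $J\otimes J$. Between the cells $m$ and $1$ in case (H), the same holds with $Jy_aJ$ in place of $y_a$.

\subsection{Nodes at the ends}\label{ss:ends}
Suppose the diagram is not closed. In case (P) we list the right ends, with $T$ the tail. The mirror turns them into the left ends.

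For $\beta=1$ there are three possibilities.
\begin{itemize}
\item Node $n$ is short and white. Then $b_n=\Phi+s_nk_n^{-1}$ is of type I with $\mu(\gamma)=(p-p^{-1})s_n$.
\item There is a tail. The generator is $\Phi\otimes\sigma^-$, with $\sigma^-$ on the first site of the tail. A white tail also has $\Phi\otimes\sigma^+$, by (a). This is type I with $\gamma=1$.
\item The fork is white and fixed by $\tau$. If $n-1$ and $n$ have equal parameters, then $b_n=\Phi b_{n-1}\Phi$. We call $n$ a \emph{twin} node and take the end to be $\{\Phi\}$, of type I with $\gamma=1$.
\end{itemize}

For $\beta=4$ a white $\tau$-fixed fork cannot occur, and again there are three possibilities.
\begin{itemize}
\item The fork has one black node. Then $b_n$ is of type I with $\mu(\gamma)=(t-t^{-1})s_n$.
\item Node $n$ is short and white, or there is a tail which is not white. The generator is $x(\zeta)$ or $x(\zeta)\otimes\sigma^-$, of type II.
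\item There is a white tail. The generators are $x(\gamma)\otimes\sigma_n^-$ and $x(\gamma')\otimes\sigma_n^+$, and we rescale to $\gamma\gamma'=-Q$. This is type III with $N=\nu_n$.
\end{itemize}

In case (F), consider first the right fold. If it is a white node $i$, then $b_i$ is of type I with $\mu(\gamma)=(t-t^{-1})s_i$. Otherwise let $N_T$ be the number of particles in the tail. The two generators are
\begin{equation}\label{fold}
(x_1+c\,q^{-2N_T}x_0)\,\sigma^-_{\rm first},\qquad
J(x_1+c'q^{2N_T}x_0)J\,\sigma^+_{\rm last},
\end{equation}
where the subscripts refer to the sites of the tail. After rescaling $cc'$, this is type III with $N=N_T$. Turning the circle in type $A$ exchanges the two folds and acts on each cell by $\Phi J$. Hence the left fold is a left end of type I or III.

It remains to treat the nodes $0,n$ in case (F) outside type $A$. They act on cell $1$.
\begin{itemize}
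\item For $D^{(2)}_{n+1}$ we have $b_0=y_1+pc_0y_0$ and $b_n=Jb_0J$. Since $\Phi x_1\Phi=y_1$ and $\Phi x_0\Phi=ty_0$, a rescaling gives a left end of type II.
\item For $D^{(1)}_n$ with $m\ge2$ we have $b_0=\Phi b_1\Phi$ and $b_n=\Phi b_{n-1}\Phi$. These are twin nodes, and the left end is $\{\Phi\}$.
\item For $D^{(1)}_n$ with $m=1$, that is $X=\{2,\dots,n-2\}$, \emph{we take $Q=q^4$}, as explained next.
\end{itemize}
In this last case $b_1,b_{n-1}$ are given by (\ref{fold}), and $b_0,b_n$ are their $\Phi$-conjugates with independent constants. Put $N_C=\nu+\bar\nu$. The pair $(x_0q^{-2N_C},x_1)$ is a right doublet for $Q=q^4$. In terms of it, (\ref{fold}) is of type III with label $(N_T-N_C)/2$. Likewise $b_0,b_n$ form a left end of type III with label $(N_T+N_C)/2$. On each component of $\V$ we shift the labels into $\Z_{\ge0}$. Note that each end preserves the label of the other.

\subsection{The gradation}\label{ss:grad}
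Take $d_i=1$ for the nodes of a left end of type I, and $d_i=\frac12$ for types II and III. In the closed case, give the nodes between the cells $m$ and $1$ the value $1$ if $\beta=1$, and $\frac12$ otherwise. For all these nodes the formulas above show that
\begin{equation}\label{zb}
\pi_z(b_i)=z^{-H_1}\pi_1(b_i)z^{H_1},
\end{equation}
where $H_1$ is $H$ on cell $1$.

A left twin node gets $d_i=2/\beta$. Its generator is then the conjugate of its partner by the involution
\[
\Phi_1(z)=z^{-H_1}\Phi_1z^{H_1}.
\]
A right twin node gets $d_n=d_{n-1}$. All other $d_i$ are $0$.

\section{Solutions to the reflection equation}\label{sec:RE}

\subsection{Reduction to a linear equation}
Consider the intertwining relation
\begin{equation}\label{int}
K(z)\pi_z(b)=\pi_{1/z}(b)K(z)\qquad(b\in\mathcal B).
\end{equation}

\begin{proposition}\label{pr:lin}
Let $K(z)$ be an invertible solution of \eqref{int} that maps each component $M$ onto $M'$. Assume that $M\mapsto M'$ is the identity, or $\V_l\mapsto\V_{n-l}$ in type $A$, or the exchange of parities for $D^{(1)}_n$. Then each block $M\to M'$ is unique up to a scalar, it is rational in a power of $z$ up to a scalar, and \eqref{RE} holds.
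\end{proposition}

\begin{proof}
We use the gradation with all $d_i=1$. Let $W$ be $M_x$ or $M_x\otimes N_y$ with generic parameters.

First we show that an operator on $W$ commuting with all $f_i$ is scalar. Regard ${\rm End}\,W$ as a $U$-module through (\ref{ad}). A weight vector killed by all $\ad(f_i)$ has nonpositive pairing with every simple coroot. The level is zero, so all these pairings vanish. The vector is therefore killed by all $\ad(e_i)$ too. It is thus $U$-linear, and hence scalar.

Now multiply the spectral parameters by $\epsilon$ and let $\epsilon\to0$. The operators $\epsilon b_i$ and $\epsilon f_j$ $(j\in X)$ tend to the operators $f_i$ and $f_j$ on $W$. By semicontinuity, the commutant of $\mathcal B$ on $W$ is scalar for generic parameters. This proves uniqueness. Rationality follows because (\ref{int}) is a linear system over $\C(z)$.

Since $\Delta\mathcal B\subset U\otimes\mathcal B$, both sides of (\ref{RE}) are $\mathcal B$-isomorphisms from $M_x\otimes N_y$ to $M'_{1/x}\otimes N'_{1/y}$. They differ by a rational factor $c(x,y)$, and we must show that $c=1$.

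The transposes of $\Delta e_i$ and $\Delta f_i$ at $(x,y)$ are $p_i\Delta(k_if_i)$ and $p_i\Delta(k_i^{-1}e_i)$ at $(1/x,1/y)$. Hence $\cR_{M,N}(z)^T=\cR_{N,M}(z)$. The map $M\mapsto M'$ comes from a diagram involution fixing node $0$, so $\cR_{M',N'}$ equals $\cR_{M,N}$ up to permutations of base vectors. The two sides of (\ref{RE}) therefore have the same determinant up to sign. Thus $c$ is a constant root of unity.

Finally let $x\to0$. By the form of the universal $R$ matrix \cite{D}, in this gradation $\cR(0)$ is the flip times a diagonal matrix whose entries are integer powers of $p$. Let $K^0\neq0$ be the leading coefficient of $K(x)$ on $M$. At leading order, each matrix element on either side of (\ref{RE}) is a product of one entry of $K^0$, one entry of $K(y)$ and a power of $p$. The two entries are the same on both sides. So $c$ is a power of $p$. As $p$ is not a root of unity, $c=1$.
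\end{proof}

\subsection{The $K$ matrices}
We call the data \emph{regular} if $m\ge1$ and, in case $\beta=1$, all long nodes of $\Ins$ are special. For regular data define
\begin{equation}\label{K}
K(z)=\begin{cases}\Tr(z^{\h}G_1\cdots G_m)&\text{in the closed case},\\[2pt]
\langle\eta_L|z^{\h}G_1\cdots G_m|\eta_R\rangle&\text{otherwise}.\end{cases}
\end{equation}
Here $\eta_L,\eta_R$ are the vectors of the ends found in Section \ref{ss:ends}. The operator $K(z)$ is diagonal on the tails and depends on them only through the labels.

There are three irregular cases.

\smallskip
(E0) $m=0$. Take $d_i=1$ on the white nodes and $d_i=0$ on $X$. If there is one white node, then by Appendix \ref{app:E} we can rescale to $\pi_z(b_i)=(z^{-1}+z)\bar f_i$. We put $K(z)=1$.

If there are two white nodes $i,\tau(i)$, take $N$ and $\rho$ from (\ref{tab0}). After rescaling, the generators act as
\[
(z^{-1}+z\gamma\rho^{-N})\bar f_i\quad(N+1\to N),\qquad
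(z^{-1}+z\gamma^{-1}\rho^{N})\bar f_{\tau(i)}\quad(N\to N+1).
\]
Let $K(z)$ be the diagonal matrix with nonzero entries $\kappa_N$ satisfying
\begin{equation}\label{E0}
\frac{\kappa_{N+1}}{\kappa_N}=\frac{z^{-1}+z\gamma\rho^{-N}}{z+z^{-1}\gamma\rho^{-N}} .
\end{equation}

(E1) $\beta=1$ and $m\ge3$. The long nodes of $\Ins$ form a connected graph with at least two nodes, and every short node of $\Ins$ is adjacent to it. By (b), a single nonzero $s_j$ would make all the long ones special. So irregular data have all $s_j=0$. We put $K(z)=\Phi_1\cdots\Phi_m$.

\smallskip
(E2) $\beta=1$ and $m=2$. By the restrictions on $n$, a twin node can only occur opposite a tail. Using the mirror we place it on the right. By (b), a short white node has $s_j=0$. The generator between the cells is $A(s)$, and that of a twin node is $\Phi_2A(s')\Phi_2$. Here $s$ and $s'$ are arbitrary.

Regard the odd subspace of the two sites as one cell with $u_0=|01\rangle$, $u_1=|10\rangle$. Define $K(z)$ on the odd and even subspaces by
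\begin{equation}\label{E2}
K_{\rm odd}(z)=\langle\eta(\gamma')|z^{r\h}G|\eta(\gamma)\rangle,\qquad
K_{\rm even}(z)=\Phi_1(z^{-1})K_{\rm odd}(z)\Phi_1(z),
\end{equation}
where $\mu(\gamma)=(t-t^{-1})s$. Without a twin node, $r=1$ and $\gamma'=1$. With one, $r=2$ and $\mu(\gamma')=(t-t^{-1})s'$.

\begin{theorem}\label{th:main}
Let $(X,\tau)$ be any generalized Satake diagram as in Section \ref{sec:U}, with any admissible parameters, rescaled as above. Define $K(z)$ by \eqref{K} for regular data, and by {\rm(E0)--(E2)} otherwise. Then $K(z)$ is invertible and satisfies the intertwining relation \eqref{int} and the reflection equation \eqref{RE}. Up to a scalar, each of its blocks between components of $\V$ is the unique solution of \eqref{int} and is rational in $z$.
\end{theorem}

\begin{proof}
\emph{Intertwining for regular data.} A black node acts either within a tail, preserving the labels, or within a cell with $\beta=4$, where it acts trivially on the active vectors. So $U_X$ commutes with $K(z)$. Each $k_ik_{\tau(i)}^{-1}$ is a function of the occupation numbers in the tails and of the sums $\nu+\bar\nu$ in the cells with $\beta=2$. These are conserved as well.

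By Section \ref{ss:inner} and Lemma \ref{le:bulk}, the generators between the cells $j$ and $j+1$ $(1\le j<m)$ commute with $K(z)$. By Lemma \ref{le:end}, so do the operators of the right end. Using (\ref{wt}) and the cyclicity of the trace, we find that $z^{-H_1}K(z)z^{-H_1}$ equals
\[
\langle\eta_L|G_1z^{\h}G_2\cdots G_m|\eta_R\rangle
\qquad\text{or}\qquad\Tr(z^{\h}G_2\cdots G_mG_1).
\]
By the same lemmas, this commutes with every operator $B$ of the left end, or with every generator $B$ between the cells $m$ and $1$, respectively. Therefore
\begin{equation}\label{left}
K(z)\,z^{-H_1}Bz^{H_1}=z^{H_1}Bz^{-H_1}K(z).
\end{equation}
By (\ref{zb}) this is (\ref{int}) for those nodes.

For a twin node the end is $\{\Phi\}$. We have just shown that $K(z)$ then commutes with $\Phi_m$, or intertwines $\Phi_1(z)$ with $\Phi_1(z^{-1})$. For regular data a twin has the same rescaled parameters as its partner. So (\ref{int}) for the twin follows from (\ref{int}) for the partner.

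\emph{Invertibility for regular data.} The operator $K(z)$ preserves the states of the tails and of the frozen cells. Fix these states and suppose that $j$ cells are active. Up to a nonzero factor, the constant term of $K(z)$ on this block has the entries
\[
\langle0|G_{b_1a_1}\cdots G_{b_ja_j}|\psi\rangle,
\]
where $\psi$ is $|0\rangle$ or $|\eta_R\rangle$. In both cases $\langle0|\psi\rangle\ne0$. If every $b_i=1-a_i$, the entry is $\zeta^j\langle0|\psi\rangle$. In any other nonzero entry, the first factor different from $\ok$ is $\am$, since $\langle0|\ap=0$. Then $(b_i)$ exceeds $(1-a_i)$ lexicographically. So the constant term is triangular with nonzero diagonal after a permutation of the columns.

\emph{The irregular cases.} In (E0), $N$ commutes with $U_X$, and (\ref{int}) for either $b_i$ or $b_{\tau(i)}$ is exactly (\ref{E0}). The case of one white node is immediate.

In (E1), $K$ commutes with $A(0)$ and every $\Phi_j$, and it anticommutes with $H_1$. So (\ref{left}) holds, and we conclude as in the regular case.

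In (E2), $K(z)$ intertwines $\Phi_1(z)$ with $\Phi_1(z^{-1})$ by construction. The operator $A(s)$ is scalar on the even subspace, and is a right end of type I on the odd one. It remains to commute $K(z)$ with $\Phi_2$, or with $\Phi_2A(s')\Phi_2$, the latter being scalar on the odd subspace. It is equivalent that $K_{\rm odd}$ intertwines the odd block of
\[
\Phi_1(z)\Phi_2\qquad\text{or}\qquad\Phi_1(z)\Phi_2A(s')\Phi_2\Phi_1(z)
\]
with the same block at $z^{-1}$. On the odd cell this block is $z^{-rH}Bz^{rH}$, where $B$ is a left end of type I with parameter $\gamma'$. So (\ref{left}) applies, and so does the invertibility argument.

\emph{Components.} In type $A$, case (F), the particle number is conserved. A nonzero trace in (\ref{K}) contains as many $\ap$ as $\am$, which gives $\V_l\to\V_{n-l}$; the same holds in (E1). For $D^{(1)}_n$, the parity is conserved if $m=0$ or $\beta=2,4$. If $\beta=1$ it changes by $m$. This is clear in (E1) and (E2). In the regular case both ends have $\gamma=1$, and $|\eta(1)\rangle$ involves only even $r$, so the number of factors ${\bf a}^\pm$ is even.

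Proposition \ref{pr:lin} now applies. Our formulas contain only integer powers of $z$, so rationality holds in $z$ itself.
\end{proof}

\section{All invertible solutions in type $A$}\label{sec:A}

In this section $\mathfrak g=A^{(1)}_{n-1}$, and all $K$ matrices are transported to the gradation $d_i=\delta_{i0}$.

\subsection{Triangular limits}\label{ss:tri}
Take case (F) with $m\ge2$ cells and no tails, so that $Q=q^2$. Put
\[
\varphi(W)=\langle\eta(\gamma')|z^{\h}W|\eta(\gamma)\rangle,\qquad
\mu(\gamma)=\epsilon^{-1},\quad\mu(\gamma')=\omega\epsilon^{-1},\quad \ok=\epsilon\,{\bf g},
\]
with $\omega\in\C$. By (\ref{eta}),
\begin{equation}\label{phi}
\varphi\bigl(W(\ap-\am+{\bf g})\bigr)=0=\varphi\bigl((z\am-z^{-1}\ap+\omega{\bf g})W\bigr).
\end{equation}
At $\epsilon=0$, (\ref{boson}) becomes the $q$-Weyl algebra with ${\bf a}^\pm={\bf a}^{\pm1}$ and ${\bf ga}=Q{\bf ag}$. For $\varphi_{j,l}=\varphi({\bf a}^j{\bf g}^l)$, the equations (\ref{phi}) then read
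\begin{equation}\label{ratio}
\varphi_{j+1,l}:\varphi_{j-1,l}:\varphi_{j,l+1}
=(z+\omega Q^{j-l}):(z^{-1}+\omega Q^{j+l}):(z^{-1}Q^{-l}-zQ^l).
\end{equation}

Regard (\ref{phi}) as a finite linear system for the values of $\varphi$ on the monomials $({\bf a}^\pm)^j{\bf g}^l$ of degree at most $m$ and of fixed parity. Its coefficients are polynomial in $\epsilon$. It has a nonzero solution for $\epsilon\ne0$. By (\ref{ratio}) its solution space at $\epsilon=0$ has dimension at most one. So $\varphi$, normalized on each parity, converges to the nonzero solution of (\ref{ratio}). The number of active cells in a state of $\V_l$ has the parity of $l$. Hence this normalization is a scalar on each $\V_l$.

Conjugation by $\prod\lambda_j^{\nu_j}$ preserves (\ref{RE}). Choosing $\lambda_j\in\{1,\epsilon^{\pm1}\}$ before the limit, we obtain the solutions
\begin{equation}\label{tri}
K(z)=\varphi(G_1\cdots G_m),\qquad
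G_j\in\left\{\begin{pmatrix}{\bf a}&{\bf g}\\0&{\bf a}^{-1}\end{pmatrix},
\begin{pmatrix}{\bf a}&0\\{\bf g}&{\bf a}^{-1}\end{pmatrix},
\begin{pmatrix}{\bf a}&0\\0&{\bf a}^{-1}\end{pmatrix}\right\},
\end{equation}
with $G_j=1$ on frozen vectors. They are triangular with nonzero diagonal, and their entries factorize by (\ref{ratio}).

In a cell of the third kind we may keep one site empty and delete it. On such states $\cR$ acts as the $R$ matrix of lower rank. This follows from its matrix product form in \cite[Sec.\,4.4]{KP1}, where $L^{0,0}_{0,0}=1$. We call (\ref{tri}), with any number of such deletions, a \emph{triangular product}.

\subsection{Completeness}

\begin{theorem}\label{th:A}
Let $K(z)$ be an invertible rational solution of \eqref{RE} that maps $\V_l$ to $\V_l$ for all $l$, or to $\V_{n-l}$ for all $l$. Then $K(z)$ is a solution from Theorem \ref{th:main} or a triangular product, up to a scalar function on each $\V_l$, the sign of $z$, a conjugation by $\prod\lambda_j^{\nu_j}$, and a rotation of the Dynkin diagram.
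\end{theorem}

\begin{proof}
Let $\varepsilon_j\in\V_1$ have its particle at site $j$. We first show that $K|_{\V_1}$ determines $K$ up to scalars.

Let $\tilde K$ be another invertible solution with the same restriction and the same action on components. For $0<l<n$ put $Z=\tilde K(y)^{-1}K(y)$ on $\V_l$. By (\ref{RE}), $1\otimes Z$ commutes with $\cR(xy)K_2(x)\cR(x/y)$ on $\V_1\otimes\V_l$. At a suitable ratio $x/y$, the kernel of $\cR_{\V_1,\V_l}$ is the copy of $\V_{l+1}$ \cite{DO}, namely
\[
W=\Bigl\{\sum_j\varepsilon_j\otimes\iota_jv\Bigm|v\in\V_{l+1}\Bigr\},
\]
where $\iota_j$ is $\sigma_j^-$ times an invertible diagonal matrix. For generic $y$ the other two factors are invertible there, so $1\otimes Z$ preserves $W$.

It follows that $Z$ preserves the image of each $\iota_j$, which is the subspace $\nu_j=0$. Hence $Z$ is diagonal. As it preserves the weight lines of $W$, its entries agree on any two states that differ by moving one particle. So $Z$ is scalar.

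On $\V_1\otimes\V_1$, (\ref{RE}) is the untwisted or the cross-conjugated twisted equation of \cite{RV2}, with spectral parameter $z^{-1}$ and deformation parameter $t^{-1}$. For $n\ge3$ the two main theorems there list all invertible solutions up to equivalence. Equivalence is generated by the operations in our statement and by transposition. In the twisted case, transposition is combined with $(z,q)\mapsto(z^{-1},q^{-1})$.

In the untwisted case the list has two families. The first is (\ref{V1}), with arbitrary $m\ge1$, tails and $\gamma,\gamma'$. The second has diagonal entries $\omega+z^{-1}$ on the sites up to some $r$, and $\omega+z$ on the other sites. In addition, for each of some nested pairs of sites separated by $r$, one of the two off-diagonal entries is $z^{-1}-z$. By (\ref{ratio}) with $j=l=0$, these are the restrictions of the triangular products. Both families are stable under transposition.

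In the twisted case there are two equivalence classes for odd $n$ and four for even $n$. Appendix \ref{app:ex} lists the same number of restrictions of our closed solutions. Their patterns of nonzero entries show that they are inequivalent, and transposition fixes each of them up to a scalar. So they represent all the classes.

The remaining equivalences act on all of $\V$, and the first part of the proof completes the argument.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The regular solutions are summarized below. The symbol $B,D$ stands for all the spin cases.
\begin{center}
\begin{tabular}{c|l|c|l}
$\mathfrak g$&diagram&$Q$&closure\\\hline
$A^{(1)}_{n-1}$&split&$q$&trace\\
&half turn&$q^2$&trace\\
&alternating&$q^4$&trace\\
&reflection&$q^2$&I or III at each end\\\hline
$B,D$&(P), unpaired&$q$&I at each end\\
&(P), paired&$q^4$&I, II or III at each end\\\hline
$D^{(2)}_{n+1}$&(F)&$q^2$&left II, right I or III\\
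$D^{(1)}_n$&(F), $m\ge2$&$q^2$&left I, right I or III\\
$D^{(1)}_n$&(F), $m=1$&$q^4$&III at each end
\end{tabular}
\end{center}
The parameter $\gamma$ is free at each end of type III, and at each end of type I whose generator is that of a node in $\Ins$. The solutions of \cite{KP1} are the first row, and the fifth row without tails and with $\gamma\in\{\zeta,1\}$ at each end.

Two questions are not treated here.

(i) Our proof does not use the 3D reflection matrix. One may ask for a derivation of (\ref{K}) with $Q=q^2,q^4$ from quantized reflection equations.

(ii) One may ask for matrix product forms of the triangular solutions for the spin representations, and for the corresponding analogue of Theorem \ref{th:A}.

\appendix
\section{Explicit form of $E_i$ on $\V$}\label{app:E}

For any constant $y$, multiplication of $2\times2$ matrices gives
\begin{align}
\ad(e_j)\bigl(\sigma_j^+y^{\nu_{j+1}}\bigr)&=(q^2y)^{\nu_j}\sigma_{j+1}^+,\label{w1}\\
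\ad(e_j)\bigl(y^{\nu_j}\sigma_{j+1}^-\bigr)&=q^2\,\sigma_j^-(q^{-2}y)^{\nu_{j+1}},\label{w2}\\
\ad(e_i)^2\bar f_i&=-(1+p_i^{-2})\,\bar e_i .\label{w3}
\end{align}
Factors on the other sites are unaffected. Each of these moves acts on the weight by a simple reflection. Start from $\bar e_{\tau(i)}$ and apply moves at black nodes until the weight is dominant for $X$. The result is a nonzero multiple of $\pi_1(E_i)$. The following three rules cover all cases.

(1) In a black segment of type $A$, a factor $\sigma^+$ travels to the right and leaves $q^{2\nu}$ on every site it quits. A factor $\sigma^-$ travels to the left and leaves $q^{-2\nu}$.

(2) In a right tail of case (P) which is not white, a factor $\sigma^+$ on the first site becomes $\sigma^-$ on the same site, and nothing else is left. Indeed, it travels to site $n$ by (\ref{w1}). It turns into $\sigma^-$ by (\ref{w3}) at a short node, or by the $\sigma_n^x$-conjugate of (\ref{w2}) at a fork. On the way back, (\ref{w2}) erases the factors $q^{2\nu}$. The mirror gives the rule for a left tail.

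(3) If $X=I\setminus\{i\}$, then $\pi_1(E_i)\propto\bar f_i$. This is rule (2), except at a fork node and in type $A$. For the fork node $i=n$, apply (2), (\ref{w3}) and (2) again:
\[
\sigma^-_{n-1}\sigma^-_n\to\sigma^+_{n-1}\sigma^-_n\to\sigma^-_{n-1}\sigma^+_n\to\sigma^+_{n-1}\sigma^+_n .
\]
In type $A$ with $i=0$, move $\sigma_1^+$ to site $n-1$, apply (\ref{w3}), and move $\sigma^-_{n-1}$ back to site $1$.

Rules (1) and (2) give the generators in Section \ref{sec:cell}. For $m=0$ with two white nodes, they give $E_ik_i^{-1}\propto\bar f_i\rho^{-N}$ and $E_{\tau(i)}k_{\tau(i)}^{-1}\propto\bar f_{\tau(i)}\rho^{N}$ on $\V$. Up to diagram symmetries the data are as follows:
\begin{equation}\label{tab0}
\begin{array}{c|c|c|c}
\text{case}&(i,\tau(i))&N&\rho\\\hline
\text{(P)}&(n-1,n)&\nu_n&1\\
\text{(F)},\ D^{(2)}_{n+1}&(0,n)&\sum_j\nu_j&q^2\\
\text{(F)},\ A^{(1)}_{n-1}&(i,0)&\frac12\bigl(\sum_{j>i}\nu_j-\sum_{j\le i}\nu_j\bigr)&q^4\\
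\text{(F)},\ D^{(1)}_n&(0,n)&\frac12\sum_j\nu_j&q^8
\end{array}
\end{equation}

\section{Examples}\label{app:ex}

\subsection{One cell}
Write $\mu=\mu(\gamma)$ and $\mu'=\mu(\gamma')$. Equation (\ref{eta}) and its transpose give, on the active subspace,
\[
\langle\eta(\gamma')|z^{\h}G|\eta(\gamma)\rangle\ \propto\
k(z):=\begin{pmatrix}\mu'+\mu z&z^{-1}-z\\z^{-1}-z&\mu'+\mu z^{-1}\end{pmatrix}.
\]
This is the six vertex $K$ matrix of \cite{dVG}. It also makes (\ref{E2}) explicit.

\subsection{Type $A$ on $\V_1$}
In case (F), let the left tail be $1,\dots,l$, so that the first cell is $(l+1,n)$. In the gradation $d_i=\delta_{i0}$, the restriction of (\ref{K}) to $\V_1$ is proportional to
\begin{equation}\label{V1}
\begin{cases}
z^{-1}\bigl(\mu+(\gamma'z)^{-1}-\gamma'z\bigr)&\text{on the left tail},\\
k(z)&\text{on each cell},\\
\mu'+(\gamma z)^{-1}-\gamma z&\text{on the right tail}.
\end{cases}
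\end{equation}
This is the symmetric solution of \cite{RV2}, whose parameters $(\lambda,\mu)$ are our $(\gamma,1/\gamma')$.

In the closed case let $\kappa_{ij}$ be the coefficient, in $K(z)\varepsilon_j$, of the state of $\V_{n-1}$ with a hole at site $i$. Transposition in Section \ref{sec:A} means $\kappa_{ij}\leftrightarrow\kappa_{ji}$. Up to a scalar, the trace with $Q=q$ gives
\[
\kappa_{ii}=\frac{zq^n-q^2}{1-q^2},\qquad
\kappa_{ij}=q^{i-j}(zq^n)^{\theta(i<j)}\quad(i\ne j),
\]
and (E1) gives $\kappa_{ij}=\delta_{ij}$. For even $n$ there are two more. The trace with $Q=q^4$ gives the permutation matrix exchanging the two sites of each cell. The trace with $Q=q^2$ gives $\kappa_{ij}=z^{-\theta(j\le n/2)}\,\theta(|i-j|=n/2)$.

\end{document}
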